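\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ww}{\omega^\omega}
\newcommand{\tw}{2^\omega}
\newcommand{\tless}{2^{<\omega}}
\newcommand{\restr}{\upharpoonright}

\title{Friedberg Coding and Almost Everywhere Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhao's theorem that some
1-generic set computes a uniformly almost everywhere dominating function.
The set comes from Friedberg's jump inversion construction, and domination
follows from the Borel--Cantelli lemma.
\end{abstract}

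\maketitle

Hirschfeldt asked whether a uniformly almost everywhere dominating
(u.a.e.d.) function can be recursive in a 1-generic set. Zhao \cite{Zhao}
recently showed that it can. In this note we give an elementary proof of
Zhao's theorem (Corollary~\ref{cor:main}).

The u.a.e.d.\ functions (Definition~\ref{def:uaed}) go back to Dobrinen and
Simpson \cite{DS}. Zhao builds one with the forcing of Cholak, Greenberg and
Miller \cite{CGM}, and places it below a 1-generic set by transferring the
$\Sigma^0_1$-density criterion of Chong and Downey \cite{CD} to Baire
space. We need neither the forcing nor the criterion. Instead, we code a
sequence of clopen sets into a 1-generic set $G$ in the textbook way. In
trying to read the sequence back, $G$ makes only $O(2^k)$ different guesses
at the $k$th step, and each guess that we accept loses measure less than
$4^{-k}$. So the losses are summable, even when wrong guesses are counted.

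Both halves of the argument draw on old ideas. The construction in
Lemma~\ref{lem:coding} is Friedberg's \cite{Friedberg}. That it can be
retraced from boundedly many yes/no guesses is the idea behind Mohrherr's
truth-table jump inversion \cite{Mohrherr}, and
Definition~\ref{def:narrow} is a variant of the bounded limit recursiveness
of Cole and Simpson \cite{CS}. Taking the union of a few guesses at a small
clopen set is a device from Bartoszy\'nski's work on the additivity of
measure \cite{Bart}, which Terwijn and Zambella \cite{TZ} used in recursion
theory. Kjos-Hanssen, Miller and Solomon \cite{KMS} combined small open
covers with limit approximations to obtain almost everywhere domination.
Our contribution is to observe that these ideas give Zhao's theorem
directly. No result from these papers is assumed.

We use $\sqsubseteq$ for the initial segment relation and $\mu$ for the
fair-coin measure on $\tw$. Let $(W_k)_{k\in\omega}$ effectively list the
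r.e.\ subsets of $\tless$, each enumerated one string at a time, and let
$W_{k,s}$ be the finite set enumerated into $W_k$ by stage $s$. The word
\emph{first} refers to this order of enumeration. A set $G\in\tw$ is
\emph{1-generic} if for each $k$ there is $\tau\sqsubseteq G$ which belongs
to $W_k$ or has no extension in $W_k$. Every natural number is read as a
code for a finite set of strings, and hence for a clopen subset of $\tw$.
Inclusions, Boolean operations and (rational) measures of clopen sets are
recursive in their codes.

\begin{definition}\label{def:narrow}
A \emph{narrow approximation} to $h\in\ww$ is a sequence
$(h_s)_{s\in\omega}$ in $\ww$ such that, for every $k$,
\begin{enumerate}[label=(\alph*)]
\item $h_s(k)=h(k)$ for all large $s$;
\item the set $\{h_s\restr k: s\in\omega\}$ has at most $2^k$ elements.
\end{enumerate}
A set \emph{computes} the approximation if it computes
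$(s,k)\mapsto h_s(k)$.
\end{definition}

\begin{lemma}\label{lem:coding}
For every $h\in\ww$, some 1-generic set computes a narrow approximation
to $h$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ be the empty string. Given $\sigma_k$, let $\tau_k$ be the
first $\tau\in W_k$ with $\sigma_k\sqsubseteq\tau$, or $\sigma_k$ if there
is no such $\tau$, and put
\[
   \sigma_{k+1}=\tau_k\,1^{h(k)}\,0 .
\]
Let $G=\bigcup_k\sigma_k$. The strings $\tau_k$ witness that $G$ is
1-generic. Note also that $G$ has infinitely many zeros.

For each $s$, we retrace this construction along $G$, using $W_{k,s}$ in
place of $W_k$. Let $\sigma^s_0$ be the empty string. Given
$\sigma^s_k\sqsubseteq G$, let $\tau^s_k$ be the first $\tau\in W_{k,s}$
with $\sigma^s_k\sqsubseteq\tau\sqsubseteq G$, or $\sigma^s_k$ if there is
no such $\tau$. Define $h_s(k)$ and $\sigma^s_{k+1}$ by
\[
   \sigma^s_{k+1}=\tau^s_k\,1^{h_s(k)}\,0\sqsubseteq G .
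\]
The function $(s,k)\mapsto h_s(k)$ is total and recursive in $G$.

If $\sigma^s_k=\sigma_k$ for all large $s$, then $\tau^s_k=\tau_k$ for all
large $s$, and for these $s$ we have $h_s(k)=h(k)$ and
$\sigma^s_{k+1}=\sigma_{k+1}$. So (a) follows by induction on $k$.

For (b), observe that each value of $\sigma^s_k$ leaves at most two
possibilities for $\tau^s_k$, whatever $s$ is: the string $\sigma^s_k$
itself, and the first $\tau\in W_k$ with
$\sigma^s_k\sqsubseteq\tau\sqsubseteq G$. Since $G$ is fixed, $\tau^s_k$
determines both $h_s(k)$ and $\sigma^s_{k+1}$. Thus, as $s$ varies,
$(\tau^s_0,\dots,\tau^s_{k-1})$ takes at most $2^k$ values, and so does
$h_s\restr k$.
\end{proof}

\begin{definition}\label{def:uaed}
A function $f\in\ww$ \emph{dominates} $g\in\ww$ if $g(n)\leq f(n)$ for all
large $n$. It is \emph{u.a.e.d.} if, for almost every $Z\in\tw$, it
dominates every total function recursive in $Z$.
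\end{definition}

As in \cite{CGM}, we merge the Turing functionals $(\Phi_e)_{e\in\omega}$
into one by setting $\Phi^{0^e1Z}=\Phi_e^Z$. Let
$D=\{Z:\Phi^Z\text{ is total}\}$. If $f$ dominates $\Phi^Z$ for almost every
$Z\in D$, then $f$ is u.a.e.d. Indeed, for each $e$, the class of $Z$ such
that $\Phi_e^Z$ is total and not dominated by $f$ is then null, because
prefixing $0^e1$ maps it into a null set.

Let $D_n[s]$ be the set of $Z$ such that each of
$\Phi^Z(0),\dots,\Phi^Z(n)$ converges within $s$ steps to a value at most
$s$. This set is clopen, with a code recursive in $n$ and $s$. It grows with
$s$ and shrinks with $n$. Writing $D_n=\bigcup_sD_n[s]$, we have
$D=\bigcap_nD_n$.

\begin{theorem}\label{thm:dom}
There is $h\in\ww$ such that any set which computes a narrow approximation
to $h$ also computes a u.a.e.d.\ function.
\end{theorem}

\begin{proof}
For each $k$, choose $m\geq k$ with $\mu(D_m\setminus D)<4^{-k-1}$, then
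choose $t$ with $\mu(D_m\setminus D_m[t])<4^{-k-1}$, and put $C_k=D_m[t]$.
Both $C_k\setminus D$ and $D\setminus C_k$ have measure less than
$4^{-k-1}$, and
\begin{equation}\label{eq:true}
   C_k\subseteq D_k[s]\ \text{ for all large }s,
   \qquad
   \mu(C_k\setminus C_{k+1})<4^{-k}.
\end{equation}
Let $h(k)$ be a code for $C_k$. Suppose that $A$ computes a narrow
approximation $(h_s)$ to $h$, and let $C^s_k$ be the clopen set coded by
$h_s(k)$.

\smallskip
\noindent\emph{The function.}
Let $f(n)$ be the least $s\geq n$ such that
\begin{equation}\label{eq:test}
   C^s_n\subseteq D_n[s]
   \qquad\text{and}\qquad
   \mu(C^s_k\setminus C^s_{k+1})<4^{-k}\ \text{ for all }k<n.
\end{equation}
This condition is decidable from $A$. By (a) and \eqref{eq:true}, it holds
for all large $s$. Hence $f$ is total and recursive in $A$.

\smallskip
\noindent\emph{The exceptional set.}
Let $E_k$ be the union of $D\setminus C_k$ and all those sets
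$C^s_k\setminus C^s_{k+1}$, $s\in\omega$, whose measure is less than
$4^{-k}$. By (b), there are at most $2^{k+2}$ distinct pairs
$(C^s_k,C^s_{k+1})$, so
\[
   \mu(E_k)\leq(1+2^{k+2})\,4^{-k}.
\]
These bounds are summable. By the Borel--Cantelli lemma, almost every $Z$
lies in only finitely many $E_k$.

\smallskip
\noindent\emph{Domination.}
Take such a $Z$ in $D$, and fix $j$ with $Z\notin E_k$ for all $k\geq j$.
In particular, $Z\in C_j$. Let $n\geq j$ be so large that $C^s_j=C_j$ for
all $s\geq n$, and put $s=f(n)$. Then $Z\in C^s_j$. For $j\leq k<n$, the set
$C^s_k\setminus C^s_{k+1}$ is contained in $E_k$ by \eqref{eq:test}, so
$Z\in C^s_k$ implies $Z\in C^s_{k+1}$. Therefore
\[
   Z\in C^s_n\subseteq D_n[s],
\]
which gives $\Phi^Z(n)\leq s=f(n)$. Thus $f$ dominates $\Phi^Z$ for almost
every $Z\in D$, and so $f$ is u.a.e.d.
\end{proof}

\begin{corollary}[Zhao \cite{Zhao}]\label{cor:main}
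Some 1-generic set computes a u.a.e.d.\ function.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:coding} to the function $h$ of
Theorem~\ref{thm:dom}.
\end{proof}

\end{document}
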